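\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\sACQ}{\mathrm{\#ACQ}}
\newcommand{\FPT}{\mathbf{FPT}}
\newcommand{\sW}{\mathbf{\#W[1]}}

\begin{document}

\title{A Simple Proof of the Counting Dichotomy for Acyclic Conjunctive Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Durand and Mengel proved that weighted counting for acyclic conjunctive queries of quantified star size $k$ takes time $n^{O(k)}$ and that, unless $\FPT=\sW$, no recursively enumerable class of query hypergraphs of unbounded star size is tractable. We give a short, self-contained proof of this dichotomy, including the construction of arithmetic circuits. Earlier proofs first eliminate the quantified variables and then run a separate counting algorithm. We show that a single pass of semijoins, applied to formal sums of relations in the manner of Pichler and Skritek, is enough. Its correctness follows from distributivity, and star size is needed only to bound the number of terms. The hardness proof is one direct reduction from counting cliques.
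\end{abstract}

\section{Introduction}

Whether an acyclic conjunctive query has an answer can be decided by one pass of semijoins over a join tree~\cite{Yan81}. Counting the answers, the problem $\sACQ$, is harder, because an answer may extend to the quantified variables in many ways and must still be counted once. Pichler and Skritek~\cite{PS13} showed that one quantified variable already makes the problem $\mathbf{\#P}$-hard.

Durand and Mengel~\cite{DM14} located the border between the easy and the hard cases with a parameter they called \emph{quantified star size}. Their main result has two halves. For an instance of size $n$ and star size $k$, an arithmetic circuit for the weighted number of answers can be built in time $n^{O(k)}$. Conversely, if $\FPT\neq\sW$, every tractable recursively enumerable class of query hypergraphs has bounded star size.

Their proof of the first half is a reduction to the quantifier free case, for which they give a dynamic program of its own. The query is split into components, and each component is shown to be acyclic. The free variables of a component are covered by $k$ atoms, and its answers are listed by calling Yannakakis' algorithm once per candidate. The component is then replaced by a new atom, and the rewritten query is shown to be acyclic again. Later and more general structural results also remove the quantified variables before they count~\cite{DM15,GS14,CM15,ANR16,DRW19}. Figueira and Freire~\cite{FF25} simplify the tractability criterion by means of free-connex decompositions, but their characterization relies on the earlier ones. The second half is proved in~\cite{DM14} by showing hardness for star queries and embedding these into other queries, with a case distinction over the edges. The step for stars has since been shortened, using cliques~\cite{DM15} or dominating sets~\cite{DRW19,Men21}.

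In this paper we prove both halves (Theorems~\ref{thm:easy} and~\ref{thm:dichotomy}) without eliminating quantifiers. We split each relation according to the values of its free variables, write it as a formal sum of the parts, and run the semijoin pass once on these sums. By distributivity this counts the answers of \emph{every} acyclic query. An exchange argument then shows that no sum has more than $n^k$ terms (Lemma~\ref{lem:few}). Thus the proof needs no separate algorithm for quantifier free queries, no listing of the answers of components, and no new hypergraph whose acyclicity must be checked. The circuit is also multiplicatively disjoint as it stands, a property that takes an additional transformation in~\cite{DM14}.

Several ingredients are known. In the unweighted case, taking semijoins of families of relations with counters is the algorithm of Pichler and Skritek~\cite{PS13}. It takes exponential time in general, and Greco and Scarcello~\cite{GS14} analyzed it under degree bounds on the database. Our contribution is the observation, which we have not found in the literature, that this algorithm is already polynomial when the star size is bounded. From the original proof we keep one combinatorial fact, the duality between independent sets and edge covers, which we prove by the greedy argument of Gavril~\cite{Gav72} (see also~\cite{GN06}). For hardness we use the idea of~\cite{DM15} that a quantified variable can guess why a tuple is not a clique. We carry it out directly in the given hypergraph, with one definition for all relations.

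\paragraph*{Structure of the paper}
Section~\ref{sct:prelim} fixes notation. Section~\ref{sct:circuits} describes the algorithm and proves it correct. Section~\ref{sct:star} bounds its running time in terms of star size and proves the hardness result.

\section{Preliminaries}\label{sct:prelim}

\paragraph*{Arithmetic circuits}
An arithmetic circuit computes a polynomial from variables and constants with binary $+$- and $\times$-gates. It is \emph{multiplicatively disjoint} if the two subcircuits entering any $\times$-gate share no gate. Our circuits use only the constants $0$ and $1$. We reason over $\mathbb{Z}$, so the results hold over every field.

\paragraph*{Conjunctive queries}
A conjunctive query $\Phi$ consists of a finite structure with domain $D$, whose relations are given as lists of tuples, and a nonempty conjunction of atoms in which some variables are existentially quantified. Arities are not bounded. We write $\|\Phi\|$ for the total size, $V$ for the set of variables and $S\subseteq V$ for the set of free variables. The hypergraph $\calH=(V,E)$ of $\Phi$ has the variable sets of the atoms as its edges, and $(\calH,S)$ is the \emph{$S$-hypergraph} of $\Phi$. In all hypergraphs considered, each vertex lies in an edge.

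For $e\in E$ let $R_e$ be the set of assignments $e\to D$ that satisfy all atoms with variable set $e$. These sets are computable in polynomial time, and
\[N:=\max\bigl(1,\max_{e\in E}|R_e|\bigr)\le\|\Phi\|.\]
For $U\subseteq E$ put $V_U:=\bigcup_{e\in U}e$. A \emph{$U$-solution} is an assignment $h\colon V_U\to D$ with $h|_e\in R_e$ for all $e\in U$. Its restriction to $V_U\cap S$ is a \emph{$U$-answer}. For $U=E$ we speak of solutions and answers of $\Phi$.

\paragraph*{Acyclic conjunctive queries}
A \emph{join tree} of $\calH$ is a tree $\calT$ with node set $E$ in which the nodes containing any given variable form a connected set. The hypergraph and the query are \emph{acyclic} if a join tree exists, and in that case one can be found in polynomial time~\cite{TY84}. A \emph{subtree} is a nonempty set $U\subseteq E$ that is connected in $\calT$.

\paragraph*{Polynomials defined by conjunctive queries}
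As in~\cite{DM14}, let
\[Q(\Phi):=\sum_{a\text{ answer of }\Phi}\ \prod_{x\in S}X_{a(x)},\]
a polynomial in the variables $X_d$, $d\in D$. Weighted counting is the evaluation of $Q(\Phi)$ at given weights $X_d=w(d)$. With all weights equal to $1$ we get the number of answers.

\paragraph*{Parameterized counting complexity}
The class $\sW$ consists of the parameterized counting problems that reduce to counting $k$-cliques~\cite{FG04}. Hence $\FPT\ne\sW$ implies that the $k$-cliques of an $n$-vertex graph cannot be counted in time $f(k)\,n^{O(1)}$ for any computable $f$. We use the assumption only in this form.

\section{Constructing circuits by semijoins}\label{sct:circuits}

Let $\Phi$ be an acyclic query with join tree $\calT$. For $A\subseteq R_e$ and $B\subseteq R_f$, the \emph{semijoin} $A\ltimes B$ consists of those assignments in $A$ that agree on $e\cap f$ with some assignment in $B$.

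We recall the pass of Yannakakis~\cite{Yan81}. Each node $e$ starts with a set $B_e\subseteq R_e$. While more than one node is left, take a leaf $f$ with neighbor $e$, replace the content of $e$ by its semijoin with the content of $f$, and delete $f$. We fix the order of the deletions once and for all. Let $U(e)$ be the set of nodes merged into $e$ so far: it is $\{e\}$ at first and becomes $U(e)\cup U(f)$ in the step above. The sets $U(e)$ of the remaining nodes always partition $E$ into subtrees.

\begin{observation}\label{obs:pass}
At any time, a remaining node $e$ with $U=U(e)$ holds the set
\[\{\,h|_e \mid h\colon V_U\to D\text{ and }h|_g\in B_g\text{ for all }g\in U\,\}.\]
\end{observation}

\begin{proof}
This holds initially. When $f$ is merged into $e$, the subtrees $U(e)$ and $U(f)$ lie on opposite sides of the tree edge $ef$, so all their common variables are in $e\cap f$. Hence assignments for the two subtrees can be combined exactly when they agree on $e\cap f$, which is what the semijoin tests.
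\end{proof}

To count, we run the same pass on formal sums $\sum_A p_A[A]$. At node $e$, the index $A$ ranges over the nonempty subsets of $R_e$, and the coefficients $p_A$ are polynomials. We set $[\emptyset]:=0$ and extend the semijoin bilinearly:
\begin{equation}\label{eq:bilinear}
\Bigl(\sum_A p_A[A]\Bigr)\ltimes\Bigl(\sum_B q_B[B]\Bigr):=\sum_{A,B}p_A\,q_B\,[A\ltimes B].
\end{equation}
Assign each free variable to one edge containing it, and let $S_e$ be the set of variables assigned to $e$. For $b\colon e\cap S\to D$ let $R_e^b:=\{r\in R_e\mid r\text{ extends }b\}$. Node $e$ starts with the sum
\[F_e:=\sum_b\Bigl(\prod_{x\in S_e}X_{b(x)}\Bigr)[R_e^b],\]
which has at most $N$ nonzero terms. \emph{The algorithm runs the pass on the sums $F_e$ and adds up the coefficients at the last node.}

\begin{example}
Consider $\exists z\,(R(x,z)\wedge R(y,z))$ with $R=\{11,12,22\}$. Both nodes start with $X_1[\{11,12\}]+X_2[\{22\}]$, and the semijoin of these sums is
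\[X_1^2\,[\{11,12\}]+X_1X_2\,[\{12\}]+(X_1X_2+X_2^2)\,[\{22\}].\]
The coefficients add up to $(X_1+X_2)^2$. The answer $x=y=1$ extends to two solutions but contributes only once.
\end{example}

The cost of the algorithm depends on how many different sets occur. For a subtree $U$, a node $e\in U$ and a $U$-answer $a$, define the nonempty \emph{witness set}
\[W_{U,e}(a):=\{\,h|_e\mid h\text{ is a $U$-solution extending }a\,\}.\]

\begin{proposition}\label{prop:circuit}
The algorithm computes $Q(\Phi)$. If each of the maps $W_{U,e}$ takes at most $M$ values, where $M\geq 1$, it yields a multiplicatively disjoint circuit for $Q(\Phi)$ in time $M^2\|\Phi\|^{O(1)}$.
\end{proposition}

\begin{proof}
Consider a remaining node $e$ at any time, and let $U=U(e)$. Its content is an expression in $\ltimes$ in which each $F_g$, $g\in U$, occurs exactly once. Expanding by~\eqref{eq:bilinear} gives one summand for each choice of sets $R_g^{b_g}$, $g\in U$. By Observation~\ref{obs:pass}, the set in this summand consists of the restrictions to $e$ of the $U$-solutions that extend all $b_g$. It is nonempty exactly when the $b_g$ are the restrictions of a $U$-answer $a$, and they then determine $a$. So $e$ holds
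\begin{equation}\label{eq:content}
\sum_{a\text{ a $U$-answer}}\Bigl(\prod_{g\in U}\prod_{x\in S_g}X_{a(x)}\Bigr)\,[W_{U,e}(a)].
\end{equation}
At the last node $U=E$, and the coefficients add up to $Q(\Phi)$.

Store each sum as a list of distinct sets, each with a gate that computes its coefficient. By~\eqref{eq:content} a list has at most $M$ entries. Build the initial monomials from fresh input gates. A step~\eqref{eq:bilinear} takes at most $M^2$ semijoins of sets of size at most $N$. It creates one $\times$-gate for each nonempty result and $+$-gates to collect equal results. There are $|E|-1$ steps, which gives the time bound. Finally, all gates used for a coefficient at $e$ were created at nodes of $U(e)$. Since $U(e)\cap U(f)=\emptyset$ when $f$ is merged into $e$, the circuit is multiplicatively disjoint.
\end{proof}

\section{Quantified star size}\label{sct:star}

\subsection{Definitions and statement of the dichotomy}

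Two distinct vertices of $\calH$ are \emph{adjacent} if some edge contains both, and a set is \emph{independent} if no two of its vertices are adjacent. A \emph{quantified component} is the vertex set $C$ of a connected component of the adjacency graph restricted to $V\setminus S$. Its \emph{boundary} $\partial C$ is the set of vertices of $S$ adjacent to some vertex of $C$. Thus every edge that meets $C$ is contained in $C\cup\partial C$.

\begin{definition}[\cite{DM14}]
The \emph{star size} of $(\calH,S)$ is the largest size of an independent set contained in the boundary of one quantified component, or $0$ if $S=V$. The \emph{quantified star size} of a query is the star size of its $S$-hypergraph.
\end{definition}

In the terminology of~\cite{DM14}, the edges meeting $C$ form an $S$-component, and $\partial C$ is the set of its vertices that lie in $S$. The two halves of the main result of~\cite{DM14} read as follows.

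\begin{theorem}\label{thm:easy}
Given an acyclic conjunctive query $\Phi$ of quantified star size at most $k$, where $k\geq1$, one can compute a multiplicatively disjoint arithmetic circuit for $Q(\Phi)$ in time $\|\Phi\|^{O(k)}$. The number of answers can be computed within the same time bound.
\end{theorem}

\begin{theorem}\label{thm:dichotomy}
Let $\calG$ be a recursively enumerable class of acyclic $S$-hypergraphs, and suppose that $\FPT\neq\sW$. The answers of the queries with $S$-hypergraph in $\calG$ can be counted in polynomial time if and only if the star size of $\calG$ is bounded.
\end{theorem}

\subsection{Bounding the number of witness sets}

\begin{lemma}\label{lem:cover}
Let $U$ be a subtree of $\calT$ and let $Y\subseteq V_U$. There is a set $I\subseteq Y$, independent in $\calH$, such that $Y$ is covered by at most $|I|$ edges from $U$.
\end{lemma}

\begin{proof}
Root $\calT$ at a node of $U$. For $y\in Y$ let $t(y)$ be the highest node containing $y$. It lies on the path from a node of $U$ to the root, so $t(y)\in U$.

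We use induction on $|Y|$, the case $Y=\emptyset$ being trivial. Choose $y\in Y$ with $t(y)$ as deep as possible. Suppose that $y'\in Y$ lies in an edge $g$ together with $y$. The path from $g$ to the root reaches $t(y)$ no later than $t(y')$, so $y'\in t(y)$ by connectedness. Hence $y$ has no neighbor in $Y\setminus t(y)$. Take the independent set and the cover for $Y\setminus t(y)$, and add $y$ to the first and $t(y)$ to the second.
\end{proof}

\begin{lemma}\label{lem:few}
If $\Phi$ has quantified star size at most $k$, where $k\geq1$, then each map $W_{U,e}$ takes at most $N^k$ values.
\end{lemma}

\begin{proof}
If $e\subseteq S$, every value is a one-element subset of $R_e$, so there are at most $N$. Otherwise let $C$ be the quantified component containing $e\setminus S$, and put $Y:=\partial C\cap V_U$.

We claim that $W_{U,e}(a)$ depends only on $a|_Y$. Let $a,a'$ be $U$-answers that agree on $Y$, and let $h,h'$ be any $U$-solutions extending them. Define $h''$ to be $h$ on $C\cap V_U$ and $h'$ on the rest of $V_U$. An edge of $U$ that meets $C$ lies in $C\cup Y$, so on it $h''$ agrees with $h$. On every other edge of $U$ it agrees with $h'$. Thus $h''$ is a $U$-solution extending $a'$, and $h''|_e=h|_e$. This shows $W_{U,e}(a)\subseteq W_{U,e}(a')$, and the claim follows by symmetry.

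Independent subsets of $Y\subseteq\partial C$ have size at most $k$, so by Lemma~\ref{lem:cover} at most $k$ edges $g\in U$ cover $Y$. The restriction $a|_Y$ is determined by the tuples $h|_g\in R_g$ for these edges. Hence it takes at most $N^k$ values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
Proposition~\ref{prop:circuit} with $M=N^k$ gives the circuit in time $N^{2k}\|\Phi\|^{O(1)}$. To count the answers, evaluate it with all variables set to $1$. By~\eqref{eq:content}, and since nothing cancels, every gate computes a sum of at most $|D|^{|S|}$ monomials, counted with repetition, each of degree at most $|S|$. So all numbers that occur have polynomially many bits.
\end{proof}

Evaluating the circuit at other points solves weighted counting over any field with $\|\Phi\|^{O(k)}$ field operations. For rational weights, written over a common denominator, the same bound on the gates shows that all numbers have length polynomial in the input.

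Although the algorithm never computes the star size, we also recover the following result of~\cite{DM14}.

\begin{corollary}
The star size of an acyclic $S$-hypergraph is computable in polynomial time.
\end{corollary}

\begin{proof}
For each quantified component $C$, run the greedy procedure of Lemma~\ref{lem:cover} with $U=E$ and $Y=\partial C$. An independent set has at most one vertex in each edge of the cover, so $I$ is a largest independent subset of $\partial C$.
\end{proof}

\subsection{Unbounded star size is hard}

We write down the solutions we want and let each relation be their projection.

\begin{lemma}\label{lem:hard}
Suppose we are given an $S$-hypergraph $(\calH,S)$, a quantified component $C$, an independent set $\{y_1,\dots,y_k\}\subseteq\partial C$ of size $k\ge2$, and a graph $G$ on $[n]=\{1,\dots,n\}$. In polynomial time one can construct a query with $S$-hypergraph $(\calH,S)$ that has exactly $n^k-k!\,c$ answers, where $c$ is the number of $k$-cliques of $G$.
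\end{lemma}

\begin{proof}
A \emph{defect} is a tuple $d=(i,j,u,v)$ where $1\le i<j\le k$ and $u,v\in[n]$ are equal or nonadjacent in $G$. A tuple $w\in[n]^k$ \emph{has} this defect if $w_i=u$ and $w_j=v$. The tuples without a defect are the $k!\,c$ orderings of the $k$-cliques.

Whenever $w$ has the defect $d$, let $h_{d,w}$ be the assignment that maps all of $C$ to $d$, each $y_\ell$ to $w_\ell$, and all other variables to $0$. The query has free variables $S$ and, for each edge $e$, one atom with its own relation
\[R_e:=\{\,h_{d,w}|_e\mid w\text{ has the defect }d\,\}.\]
The domain consists of $0,\dots,n$ and the defects. By independence $e$ contains at most one $y_\ell$. So $R_e$ can be listed by running through the at most $k^2n^2$ defects and, for each, the at most $n$ values it allows for that variable.

Every $h_{d,w}$ is a solution, and we claim that there are no others. A solution $h$ agrees on each edge with some $h_{d,w}$. Hence it maps $C$ to defects, the $y_\ell$ into $[n]$ and all other variables to $0$, and it gives adjacent vertices of $C$ the same value. As $C$ is connected, $h$ has a single value $d=(i,j,u,v)$ on $C$. Some edge contains $y_i$ and meets $C$, which forces $h(y_i)=u$. Likewise $h(y_j)=v$. Thus $h=h_{d,w}$ for $w=(h(y_1),\dots,h(y_k))$.

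Restricting $h_{d,w}$ to $S$ forgets $d$ and retains $w$. So the answers are in bijection with the $n^k-k!\,c$ tuples that have a defect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Bounded star size gives polynomial time by Theorem~\ref{thm:easy}. Now suppose that $\calG$ has unbounded star size and a polynomial time counting algorithm. Given a graph $G$ on $[n]$ and $k\geq2$, enumerate $\calG$ and search each member exhaustively until some boundary $\partial C$ contains an independent set of size $k$. This search terminates, and its duration, which bounds the size of the hypergraph found, is a computable function of $k$ alone. Construct the query of Lemma~\ref{lem:hard}, count its answers and solve for $c$. This counts the $k$-cliques of $G$ in time $f(k)\,n^{O(1)}$ with $f$ computable, contradicting $\FPT\ne\sW$.
\end{proof}

Since unit weights are a special case, the same dichotomy holds for counting with rational weights.

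\section{Conclusion}

The tractable side of the dichotomy of Durand and Mengel needs no algorithm designed for star size. One semijoin pass on formal sums is correct for all acyclic queries and, unless $\FPT=\sW$, it runs in polynomial time on every recursively enumerable class of acyclic $S$-hypergraphs on which any counting algorithm does.

We have not tried to optimize the exponent. The bound $2k$ comes from pairing all terms in~\eqref{eq:bilinear}. Under the strong exponential time hypothesis no algorithm achieves an exponent smaller than $k$, for any $k\geq2$~\cite{Men21}.

\end{document}
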